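\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}
  {\end{proof}}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\st}[1]{\mathsf{#1}}

\title{An Elementary Proof of the Conditional Decidability Theorem\\
for Borel MSO over Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bojańczyk, Casares, Manthe and Parys proved that a conjecture on finite memory in
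Muller-Borel games has two consequences: \mso{} over $2^{\le\omega}$ with Borel set
quantifiers is effectively equivalent to a model of tree automata, and its theory is
decidable. We give a short proof of this theorem that uses no automata and no earlier
result. The proof refutes the hypothesis, by means of a six-state game that Eve wins
with one counter but cannot win with finite memory. The same game shows that the
automata are not closed under complementation. The conclusion of the theorem is
therefore false too, and the theorem asserts exactly that the conjecture fails.
\end{abstract}

\section{Introduction}

By Rabin's Tree Theorem~\cite{Rabin}, one can decide which \mso{} sentences hold in the
binary tree~$2^*$. This is no longer possible in $2^{\le\omega}$, where the infinite
branches are added as elements~\cite{Shelah,GS}. Shelah conjectured that decidability
returns, both for $2^{\le\omega}$ and for the real line, if set variables range over
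Borel sets only~\cite[Conjectures 7A and 7B]{Shelah}. The resulting logic is called
\emph{Borel \mso}. Manthe gave a proof for the real line~\cite{Manthe}. For the tree,
Bojańczyk, Casares, Manthe and Parys~\cite{BCMP} introduced an automaton model and
reduced the problem to a conjecture about games. This reduction is their main theorem,
and it is the subject of the present paper. We make two contributions.
\begin{enumerate}
\item We prove the theorem by exhibiting a counterexample to the conjecture that it
  assumes. The whole argument is in Section~\ref{sec:game}.
\item We show that the conclusion of the theorem is false, so that every proof of the
  theorem amounts to a refutation of the conjecture. This is done in
  Section~\ref{sec:complementation}, and it is not needed for the first item.
\end{enumerate}

\paragraph{The conjecture.}
We begin with the statements from~\cite{BCMP}. The notions that they use are recalled in
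Section~\ref{sec:definitions}.

\begin{definition}\label{def:game}
A \emph{Muller-Borel game} has positions $2^*\times Q$, where $Q$ is a finite set of
\emph{states}. Each edge leads from a position $(v,q)$ to a position $(v0,p)$ or
$(v1,p)$, so a play traces a branch. Which of these edges are present may depend on $v$.
The winning condition is a finite Boolean combination of conditions ``the state $q$
occurs infinitely often'' and ``the branch lies in $B$'', with $B\subseteq 2^\omega$
Borel.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 2]{BCMP}}]\label{conj}
In each Muller-Borel game some player wins with finite memory, and the size of this
memory is bounded by a computable function of $|Q|$.
\end{conjecture}

\begin{theorem}[{\cite[Theorem 15]{BCMP}}]\label{thm:main}
If Conjecture~\ref{conj} holds, then Borel \mso{} and nondeterministic Muller automata on
Borel trees describe the same languages, with computable translations both ways, and the
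Borel \mso{} theory of $2^{\le\omega}$ is decidable.
\end{theorem}

We obtain it from the following result.

\begin{theorem}\label{thm:game}
There is a Muller-Borel game with six states in which Eve has a winning strategy, but no
winning strategy with finite memory.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the game of Theorem~\ref{thm:game}, Adam has no winning strategy at all, and Eve has
none with finite memory. Hence Conjecture~\ref{conj} is false, and the implication holds.
\end{proof}

\paragraph{The two proofs.}
The proof in~\cite{BCMP} treats emptiness, union, intersection and projection of the
automata, sets up an acceptance game, and complements an automaton by guessing a
finite-memory strategy in that game. It relies on Büchi's translation of \mso{} into
automata on $\omega$-words~\cite{Buchi}, on McNaughton's determinisation
theorem~\cite{McNaughton}, and on the decidability of emptiness for Muller tree
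automata~\cite{Rabin}. The proof below consists of two short lemmas about one game, and a
binary encoding of that game. It needs none of these constructions or theorems, and no
determinacy theorem.

Our proof produces no translation from formulas to automata. By the next proposition,
there is none to produce.

\begin{proposition}\label{prop:complement}
The languages of nondeterministic Muller automata on Borel trees are not closed under
complementation. In particular, they are not the same as the languages definable in Borel
\mso.
\end{proposition}

The unconditional results of~\cite{BCMP}, such as the emptiness test and the memory
bounds in special cases, are not affected, and we do not reprove them.

\paragraph{Earlier work.}
The closest construction that we know is the family of games $G_s$
in~\cite[Section~5.3.2]{BCMP}. The game $G_s$ has $2s+1$ states and requires $s+1$ memory
states, which is compatible with the conjecture. We take two ideas from it. One is that
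Adam can pad the branch to hide which symbols were written by Eve. The other is that a
winning strategy must settle into some behaviour, because otherwise Adam could provoke
the opposite behaviour infinitely often; the same reasoning gives the locking sequences
of Blum and Blum~\cite{BB}. Requiring Eve to make a hidden Büchi condition visible on the
branch comes from the copying game in~\cite[Section~5.1]{BCMP}. Our condition on the
branch is a variant of the min-parity condition with infinitely many priorities, studied
by Grädel and Walukiewicz~\cite{GW}. What we add is a way to make Eve remember an
unbounded number that is not stored in the state.

A recent preprint~\cite{Undecidable} announces in its title that the Borel monadic theory
of the binary tree is undecidable. Together with Theorem~\ref{thm:main}, this also
refutes Conjecture~\ref{conj}, though by a deduction that presupposes the theorem. The
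text of the preprint was not available to us, so we cannot say whether it contains an
explicit game. We claim no priority for the failure of the conjecture or of
complementation. Nothing below depends on that preprint.

\section{Borel MSO, automata and games}\label{sec:definitions}

The definitions are those of~\cite{BCMP}. Only the paragraph on games is needed for
Section~\ref{sec:game}.

\paragraph{The logic.}
The structure $2^{\le\omega}$ consists of the \emph{nodes} $2^*$ and the \emph{branches}
$2^\omega$, with the prefix order and the lexicographic order. A subset is Borel when its
branches form a Borel subset of the Cantor space. Borel \mso{} is monadic second-order
logic over this structure, with set variables ranging over Borel sets. A \emph{Borel
tree} over a finite alphabet $\Sigma$ is a map $t\colon 2^{\le\omega}\to\Sigma$ for which
all the sets $t^{-1}(a)$ are Borel. A formula with one free set variable per letter
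defines the language of those $t$ whose sets $t^{-1}(a)$ satisfy it.

\paragraph{Automata over Borel trees.}
For a labelling $\rho$ of the nodes and a branch $b$, write $\Inf_\rho(b)$ for the set of
labels that occur at infinitely many nodes of $b$. A \emph{nondeterministic Muller
automaton on Borel trees} has a finite set $P$ of states, some of them initial, and
relations $\Delta_*\subseteq P\times\Sigma\times P\times P$ and
$\Delta_\omega\subseteq\mathcal P(P)\times\Sigma\times P$. It accepts $t$ if there is a
Borel tree $\rho$ over $P$ such that $\rho(\varepsilon)$ is initial and
\[
(\rho(v),t(v),\rho(v0),\rho(v1))\in\Delta_*
\qquad\text{and}\qquad
(\Inf_\rho(b),t(b),\rho(b))\in\Delta_\omega
\]
for all nodes $v$ and all branches $b$.

\paragraph{Games.}
Adam and Eve move a token from an initial position along the edges $E$ of a directed
graph without dead ends. Every position belongs to one of them, and its owner picks the
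next edge. The winning condition says which infinite paths, or \emph{plays}, are won by
Eve; the others are won by Adam. A strategy picks edges depending on the path so far, and
it is \emph{winning} if its player wins all plays consistent with it. A strategy has
\emph{finite memory} if there are a finite set $M$, an initial element of $M$ and an
update function $M\times E\to M$, such that the edge picked depends only on the current
position and the current element of $M$. In a Muller-Borel game the node is part of the
position. Such a strategy may therefore use the whole prefix of the branch in an
arbitrary way.

\section{A game that needs infinite memory}\label{sec:game}

This section proves Theorem~\ref{thm:game}. We describe and analyse the game in terms of
rounds, and then put it into the format of Definition~\ref{def:game}.

\subsection{The list game}

The game has infinitely many rounds. Each of them produces a new finite list of natural
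numbers, possibly with repetitions, in three stages:
\begin{enumerate}
\item Adam writes zero or more numbers.
\item Eve appends one number.
\item Adam appends zero or more numbers, and then decides whether to ring a bell.
\end{enumerate}
A round is a \emph{hit} if no number in its list exceeds the one written by Eve. A play
is \emph{stable at} $i\in\mathbb N$ if all but finitely many lists contain each of
$0,\dots,i$, and infinitely many lists contain nothing larger than $i$. It is
\emph{stable} if it is stable at some $i$. Eve wins if both of the following hold.
\begin{description}
\item[(W1)] If the bell rings infinitely often, then the play is not stable.
\item[(W2)] If the bell rings finitely often and there are infinitely many hits, then the
  play is stable.
\end{description}
Stability depends on the lists alone, and only the lists will be recorded in the branch.
The idea is that (W2) makes Eve settle on a number while the bell is quiet, and (W1)
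makes her leave it for a larger one if the bell keeps ringing. Adam can go on writing her
old numbers himself, and then the lists do not tell her which number is currently hers.

\subsection{Upper bound: one counter}

\begin{lemma}\label{lem:upper}
Eve has a winning strategy in the list game. The number that it writes never exceeds the
number of completed rounds.
\end{lemma}

\begin{proof}
Eve keeps a counter, initially $0$, and always writes its value. After each round she
updates it in two steps. First, if some number below the counter is missing from the
list, she lowers the counter to the least such number. Second, if the bell rang, she adds
$1$. The bound in the statement is clear.

For (W1), suppose that the play is stable at $i$, and skip the initial rounds so that
every list contains $0,\dots,i$. Now the counter can be lowered only to values above $i$.
If it ever exceeded $i$, it would stay above $i$, and all later lists would contain a
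number larger than $i$, contrary to stability at $i$. So the counter stays at most $i$,
and thus it is never lowered. Hence the bell rings finitely often.

For (W2), suppose that the bell rings finitely often. After the last ring the counter
cannot grow, so it eventually has a constant value $i$. From then on every list contains
$i$, which Eve writes, and all smaller numbers, since the counter is not lowered. The
list of a hit contains nothing larger than $i$. If there are infinitely many hits, the
play is therefore stable at $i$.
\end{proof}

\subsection{Lower bound: many histories with the same lists}

Fix any winning strategy of Eve in the list game. A \emph{history} is a finite sequence
of complete rounds consistent with this strategy. Eve \emph{opens with} $n$ after a
history if she writes $n$ in the next round when Adam writes nothing in Stage~1.

\begin{lemma}\label{lem:lower}
For every $m$ there are histories $h_0,\dots,h_m$, all with the same sequence of lists,
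such that Eve opens with $i$ after $h_i$.
\end{lemma}

\begin{proof}
An \emph{$i$-extension} of a history $h$ is a history obtained by adding to $h$ zero or
more rounds whose lists contain all numbers smaller than $i$. It is \emph{silent} if the
bell does not ring in the added rounds. A history $g$ is \emph{committed to $i$} if, after
every silent $i$-extension of $g$, Eve writes $i$ in the next round whenever Adam has not
written $i$ in Stage~1.

\begin{claim}\label{claim:commit}
For every $i$, every history $h$ has an $i$-extension that is committed to $i$.
\end{claim}

\begin{claimproof}
We first find an $i$-extension $f$ of $h$ such that
\begin{equation}\label{eq:large}
\text{in every $i$-extension of $f$, each list after $f$ contains a number $\ge i$.}
\tag{$\star$}
\end{equation}
For $i=0$ take $f=h$, as lists are nonempty. Let $i>0$, and suppose that there is no such
$f$. Then every $i$-extension of $h$ has a longer $i$-extension whose last list contains
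only numbers smaller than $i$. Adam can ring at the end of that last round. Doing this
forever, starting from $h$, he obtains a play that is stable at $i-1$ and has infinitely
many rings. This contradicts (W1).

Suppose now that no $i$-extension of $f$ is committed to $i$. Then, from any
$i$-extension of $f$, Adam can do the following without ringing.
\begin{itemize}
\item He moves to a silent $i$-extension, and starts a round in which neither he nor Eve
  writes $i$ in Stages~1 and~2. He appends $0,\dots,i-1$. This list misses $i$.
\item In the next round he writes nothing in Stage~1, and $0,\dots,i-1$ in Stage~3.
  By~\eqref{eq:large}, Eve's number is at least $i$. This round is a hit.
\end{itemize}
The result is again an $i$-extension of $f$, so he can repeat this forever, starting from
$f$. The play has finitely many rings and infinitely many hits. It is not stable at any
$j\ge i$, because infinitely many lists miss $i$. It is not stable at any $j<i$,
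by~\eqref{eq:large}. This contradicts (W2).
\end{claimproof}

By the claim there are histories $g_0,\dots,g_m$ such that $g_i$ is committed to $i$, and
$g_{i+1}$ is an $(i+1)$-extension of $g_i$. Fix $i\le m$. Every list of $g_m$ that comes
after $g_i$ contains $0,\dots,i$. Starting from $g_i$, Adam reproduces these lists one by
one, without ringing. For each list he writes the part before the first occurrence of
$i$, Eve writes $i$, and he appends the rest. Eve does write $i$ each time, because the
history so far is a silent $i$-extension of $g_i$. The resulting history $h_i$ has the
same lists as $g_m$. It is a silent $i$-extension of $g_i$ too, so Eve opens with $i$
after it.
\end{proof}

\subsection{The list game as a Muller-Borel game}

Code a number $n$ by $0^{n+1}1$, and a list by the codes of its entries followed by one
more $1$. In the game $G$, the players write the codes of the successive lists, one bit
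per move. The set of states is
\[
Q=\{\st{before},\ \st{eve},\ \st{top},\ \st{low},\ \st{hit},\ \st{ring}\}.
\]
Stage~1 uses $\st{before}$, and Stage~2 uses $\st{eve}$. Stage~3 uses $\st{top}$ as long
as Eve's number is a largest one in the list, and $\st{low}$ otherwise. The state
$\st{ring}$ reports a round with a ring, and $\st{hit}$ reports a hit without a ring. The
initial position is $(\varepsilon,\st{before})$, and Eve owns exactly the positions with
state $\st{eve}$.

A node $v$ reached in the game determines the number $k$ of completed lists, and the
largest completed entry $y$ of the current list (put $y=0$ if there is none). If $v$ ends
in $0$, let $x$ be the number whose code would be completed by appending $1$. In the
table, $(d,p)$ stands for an edge from $(v,q)$ to $(vd,p)$.
\[
\begin{array}{l|c|l}
\text{state }q & v\text{ ends in }0 & \text{edges}\\ \hline
\st{before},\st{hit},\st{ring} & \text{no} & (0,\st{before});\ (0,\st{eve})\\
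\st{before} & \text{yes} & (0,\st{before});\ (1,\st{before})\\
\st{eve} & \text{yes} & (0,\st{eve})\text{ if }x<k;\ (1,\st{top})\text{ if }x\ge y;\
                         (1,\st{low})\text{ if }x<y\\
\st{top} & \text{yes} & (0,\st{top});\ (1,\st{top})\text{ if }x\le y;\
                         (1,\st{low})\text{ if }x>y\\
\st{low} & \text{yes} & (0,\st{low});\ (1,\st{low})\\
\st{top} & \text{no} & (0,\st{top});\ (1,\st{hit});\ (1,\st{ring})\\
\st{low} & \text{no} & (0,\st{low});\ (1,\st{before});\ (1,\st{ring})
\end{array}
\]
The table describes the reachable positions. Every other position gets a single edge to
a child, chosen arbitrarily. The test $x<k$ restricts Eve to numbers at most $k$, so that
she cannot write forever.

Let $B$ be the set of branches that code an infinite stable sequence of lists. For fixed
$n$ and $i$, the conditions ``the $n$-th list exists and contains $0,\dots,i$'' and ``the
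$n$-th list exists and contains nothing larger than $i$'' are open. The set $B$ is built
from them by countable unions and intersections, so it is Borel. Consider a play with
branch $b$, and let $R$ be the set of states that occur in it infinitely often. Eve wins
the play if
\begin{equation}\label{eq:win}
(\st{ring}\in R\ \Rightarrow\ b\notin B)
\quad\text{and}\quad
(\st{ring}\notin R\ \wedge\ \st{hit}\in R\ \Rightarrow\ b\in B).
\end{equation}
Thus $G$ is a Muller-Borel game.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
For a play with infinitely many rounds, \eqref{eq:win} is the conjunction of (W1) and
(W2). A play in which Adam never finishes some round satisfies~\eqref{eq:win}, since
neither $\st{ring}$ nor $\st{hit}$ is in $R$. Hence the winning strategies of Eve in $G$
correspond to her winning strategies in the list game that respect the bound $k$. By
Lemma~\ref{lem:upper}, she has one.

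Suppose that she has one with finite memory $M$, and apply Lemma~\ref{lem:lower} to it
with $m=|Q|\cdot|M|$. The histories $h_0,\dots,h_m$ have the same lists, so they end in
the same node. By the pigeonhole principle, two of them end in the same position and with
the same element of $M$. Eve opens with the same number after both, a contradiction.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Complementation}\label{sec:complementation}

We now prove Proposition~\ref{prop:complement}, by showing that a complement automaton
would let Eve win $G$ with finite memory. Here, and only here, we use the theorem of
Gurevich and Harrington~\cite[Theorem~1]{GH} (see also~\cite{Zielonka}) in the following
form. Suppose that the positions of a game are coloured with finitely many colours, and
that the winner of a play depends only on the set of colours seen infinitely often. Then
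one of the players has a winning strategy with finite memory.

\begin{proof}[Proof of Proposition~\ref{prop:complement}]
We describe $G$ by a Borel tree $t$. A node $v$ is labelled by the set of triples
$(q,d,p)$ such that $G$ has an edge from $(v,q)$ to $(vd,p)$. A branch is labelled
$\st{in}$ if it belongs to $B$, and $\st{out}$ otherwise. For $R\subseteq Q$ and a letter
$c$, call $(R,c)$ \emph{good for Adam} if~\eqref{eq:win} fails when ``$b\in B$'' is read
as ``$c=\st{in}$''.

Define an automaton $\mathcal A$ with states $Q\cup\{\bot\}$ and initial state
$\st{before}$. In a state $q\in Q\setminus\{\st{eve}\}$, it picks one triple $(q,d,p)$
from the current label and sends $p$ to child $d$. In state $\st{eve}$, it does this for
all triples $(\st{eve},d,p)$ of the label. This requires at most one such triple for each
$d$, as is the case in $t$. Children that receive no state, including both children of a
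node in state $\bot$, get $\bot$. The relation $\Delta_\omega$ consists of the triples
$(R,c,p)$ such that $\bot\in R$ or $(R,c)$ is good for Adam.

The labellings of the nodes of $t$ that obey these rules correspond to the strategies of
Adam in $G$: the branches that avoid $\bot$ carry exactly the plays consistent with the
strategy. Since Eve wins $G$, the automaton $\mathcal A$ rejects $t$.

Suppose that an automaton $\mathcal C$ recognises the complement of the language of
$\mathcal A$, and let $\rho$ be an accepting run of $\mathcal C$ on $t$. Call a letter
$c$ \emph{allowed} on a branch $b$ if $(\Inf_\rho(b),c,p)$ is a transition of
$\mathcal C$ for some state $p$. In particular, $t(b)$ is allowed on $b$. Let $G'$ be the
game $G$ with a new winning condition: Adam wins a play with branch $b$ and set $R$ of
recurring states if $(R,c)$ is good for Adam for some $c$ allowed on $b$. The
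Gurevich--Harrington theorem applies to $G'$, with $(v,q)$ coloured by $(\rho(v),q)$.
Every play that Eve wins in $G'$ is also won by her in $G$, so she cannot win $G'$ with
finite memory. Hence Adam has a winning strategy in $G'$. Let
$r\colon 2^*\to Q\cup\{\bot\}$ be the corresponding labelling.

For every branch $b$ there is now a transition $(\Inf_\rho(b),c,p)$ of $\mathcal C$ such
that $(\Inf_r(b),c,\bot)$ is a transition of $\mathcal A$. Choose $(c,p)$ as a function of
the pair $(\Inf_r(b),\Inf_\rho(b))$. This pair takes finitely many values, each on a Borel
set of branches. Relabel every branch by its $c$ in $t$ and by its $p$ in $\rho$, and
extend $r$ by putting $\bot$ on all branches. We obtain a Borel tree with accepting runs
of both $\mathcal A$ and $\mathcal C$, a contradiction.

The second assertion follows because the definable languages are closed under
complementation.
\end{proof}

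\section{Generalizations}

Theorem~\ref{thm:game} equally proves the other statements of~\cite{BCMP} that assume
Conjecture~\ref{conj}, including the theorem on Boolean combinations of $F_\sigma$ sets
in Section~4.3 of that paper.

It also answers the question about three priorities that is left open there. In a
\emph{prioritized Borel game}, the edges carry priorities, and Eve wins if the branch
belongs to a Borel set $W_j$, where $j$ is the largest priority seen infinitely often. In
$G$, give priority $3$ to the edges that enter $\st{ring}$, priority $2$ to those that
enter $\st{hit}$, and priority $1$ to the rest. Then merge $\st{ring}$ and $\st{hit}$ with
$\st{before}$, and put
\[
W_1=2^\omega,\qquad W_2=B,\qquad W_3=2^\omega\setminus B.
\]
The proof of Theorem~\ref{thm:game} applies unchanged, so infinite memory is needed with
four states and three priorities. Finite memory suffices with two priorities, and also
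with one state~\cite[Section~5.2]{BCMP}. We do not know whether it suffices with two or
three states.

\begin{thebibliography}{99}

\bibitem{BB}
L.~Blum and M.~Blum.
Toward a mathematical theory of inductive inference.
\emph{Information and Control}, 28:125--155, 1975.

\bibitem{BCMP}
M.~Bojańczyk, A.~Casares, S.~Manthe and P.~Parys.
Automata for MSO over infinite trees with quantification over Borel sets of branches.
arXiv:2611.10136, 2026. Conference version in \emph{LICS 2026}, LIPIcs 380, article 21.
References are to the arXiv version.

\bibitem{Buchi}
J.~R.~Büchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11.
Stanford University Press, 1962.

\bibitem{GW}
E.~Grädel and I.~Walukiewicz.
Positional determinacy of games with infinitely many priorities.
\emph{Logical Methods in Computer Science}, 2(4), 2006.

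\bibitem{GH}
Y.~Gurevich and L.~Harrington.
Trees, automata, and games.
In \emph{STOC 1982}, pages 60--65.

\bibitem{GS}
Y.~Gurevich and S.~Shelah.
Monadic theory of order and topology in ZFC.
\emph{Annals of Mathematical Logic}, 23:179--198, 1982.

\bibitem{Manthe}
S.~Manthe.
The Borel monadic theory of order is decidable.
arXiv:2410.00887, 2024.

\bibitem{McNaughton}
R.~McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control}, 9:521--530, 1966.

\bibitem{Rabin}
M.~O.~Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the American Mathematical Society}, 141:1--35, 1969.

\bibitem{Shelah}
S.~Shelah.
The monadic theory of order.
\emph{Annals of Mathematics}, 102:379--419, 1975.

\bibitem{Zielonka}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite
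trees.
\emph{Theoretical Computer Science}, 200:135--183, 1998.

\bibitem{Undecidable}
\emph{The Borel monadic theory of the binary tree is undecidable.}
Preprint, arXiv:2612.49160.

\end{thebibliography}

\end{document}
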